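# A short proof of tableau stabilization and of the description of rectangular tableaux fixed by powers of promotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Ahlbach's stabilization theorem, his shape formula, and his description of the wide rectangular tableaux fixed by a power of promotion. The first two, together with the extension of stabilization to unequal rows, come from one observation: a $j\times(b-j)$ array has only $b-1$ antidiagonals. Our proof of the third does not use Rhoades's cyclic sieving theorem.

## 1. Introduction

We use English notation. $\operatorname{Rect}$ denotes rectification, and $\operatorname{Rect}^*$ denotes sliding into the southeast corner of a rectangle with $b$ rows. Promotion $\partial$ acts on a standard tableau with $n$ cells by deleting $1$, sliding the hole out, filling it with $n+1$, and subtracting $1$ from every entry.

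Let $S$ be a standard skew tableau with $m$ cells in $b$ rows, whose row sizes weakly decrease from top to bottom. Form $S^{(k)}$ by concatenating $S,\ S+m,\ \dots,\ S+(k-1)m$ row by row. Throughout, put
$$L=(b-1)m .$$

**Theorem 1.**

(a) *Every entry greater than $L$ lies in the same row of $\operatorname{Rect}S^{(k)}$ as of $S^{(k)}$. In particular, $S$ stabilizes at $b$ in the sense of* [A].

(b) *Suppose that all rows have size $r$, and call them $\rho_1,\dots,\rho_b$ from the bottom. Let $r+c_i$ be the length of the first row of the insertion tableau $P(\rho_i\rho_{i+1})$, and put $\sigma_i=c_1+\dots+c_i$, with $\sigma_0=0$. For $k\ge b-1$, row $j$ of $\operatorname{Rect}S^{(k)}$ has length $kr+\sigma_{b-j}-\sigma_{j-1}$.*

Now fix $b,r\ge1$ and $a\ge 2b-1$. Put $m=br$ and $n=am$. Let $\square$ be the rectangle with $b$ rows of length $ar$, and let
$$\mathcal F=\{T\in \mathrm{SYT}(\square):\partial^mT=T\}.$$
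Let $\mathcal S$ be the set of standard tableaux whose shape consists of $b$ rows of length $r$ placed corner to corner along an antidiagonal. For $S\in\mathcal S$, let $R_a(S)$ be the row-by-row concatenation of
$$\operatorname{Rect}S^{(b-1)},\qquad S^{(a-2b+2)}+L,\qquad \operatorname{Rect}^*S^{(b-1)}+(n-L).$$

**Theorem 2.** *The map $R_a$ is a bijection $\mathcal S\to\mathcal F$ that commutes with promotion. In particular, $|\mathcal F|=(br)!/(r!)^b$.*

### Previous proofs

Ahlbach [A] proved Theorem 1 for equal rows, and Theorem 2. He obtains the shape formula from a lower bound given by explicit lattice paths and an upper bound given by an induction on bumping chains. He then develops a parallel notion of anti-stabilization to show that $R_a(S)\in\mathcal F$.

For surjectivity he relies on Rhoades's count of $\mathcal F$ [R], which was proved with Kazhdan–Lusztig theory. Other proofs of that count use the Wronski map [P] or the affine Grassmannian [FK]. Purbhoo and Rhee [PR] had earlier described $\mathcal F$ for $r=1$, in the larger range $a\ge b$.

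Theorem 1(a) for unequal rows was conjectured in [A]. Ahlbach, David, Oh and Wu [ADOW] proved it using four kinds of surgery on families of possibly intersecting lattice paths. These are the simplest proofs I know of.

### What is new

The theorems are known. The contribution is their proof.

* Section 3 derives all of Theorem 1, including unequal rows, from one formula. It needs no induction on the number of rows, no bumping chains, and no case analysis of paths.
* Section 4 uses the same formula to construct $R_a(S)$, and shows directly that $R_a$ commutes with a single promotion. A reader who accepts Rhoades's count, as [A] does, can stop there.
* Section 5 replaces Rhoades's count by two short elementary lemmas. The whole proof then rests on classical tableau combinatorics.

Several ideas are borrowed. The nonintersecting-path form of Greene's theorem is well known (see [NY]), and we prove the version we need. Moving a path back by one period is the counterpart of "left-shifting" in [ADOW]. Gluing a rectification to an anti-rectification comes from [PR] and [A]. Lemma 6 uses catabolism, a form of the cyclage of Lascoux and Schützenberger [LS]. Cyclage and periodic Knuth moves were applied to periodic words in [PR].

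## 2. Classical facts

Write $T_{\le t}$, $T_{>t}$ and $T_{(s,t]}$ for the restrictions of $T$ to the indicated entries. Equalities between tableaux are understood up to adding a constant to all entries.

For a standard skew tableau $T$ in rows $1,\dots,b$, let $\operatorname{word}T$ be the word whose $x$-th letter is the row containing $x$, **counted from the bottom**. This is a word over $[b]=\{1,\dots,b\}$, and it is not the reading word. For a word $v$, let $P(v)$ and $Q(v)$ be its RSK insertion and recording tableaux, and let $\operatorname{sh}v$ be their shape.

We use the following standard facts. For (F1)–(F3), see [F, Chapters 1–4 and Appendix A].

**(F1) Rectification.** We have $\operatorname{Rect}T=Q(\operatorname{word}T)$, because the reading word of $T$ is inverse to the standardization of $\operatorname{word}T$. Slides restrict to intervals of entries, so
$$Q(v_{s+1}\cdots v_t)=\operatorname{Rect}\big(Q(v)_{(s,t]}\big).$$
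In particular, for $T$ of straight shape and $0\le s\le t$,
$$T_{\le t}=Q(v_1\cdots v_t)\quad\Longrightarrow\quad(\partial^sT)_{\le t-s}=Q(v_{s+1}\cdots v_t).\tag{1}$$

**(F2) Greene's theorem** [Gr]. The sum of the first $j$ parts of $\operatorname{sh}v$ is the largest total size of $j$ disjoint weakly increasing subsequences of $v$.

**(F3) Anti-rectification.** The entries greater than $t$ in $\operatorname{Rect}^*T$ fill the shape of $\operatorname{Rect}(T_{>t})$, rotated by $180^\circ$. So a tableau pushed into the southeast corner is determined by its rectification.

**(F4) Rectangles** [H, Theorem 4.4]. On standard tableaux of a rectangular shape with $n$ cells, $\partial^n$ is the identity. Also, $\partial^{-1}$ is promotion rotated by $180^\circ$, so
$$(\partial^{-s}T)_{>t+s}=\operatorname{Rect}^*(T_{(t,n-s]}).$$

**(F5) Bender–Knuth involutions** [Ga]. In a semistandard tableau, call an entry $k$ or $k+1$ *free* if its column does not contain the other value. The involution $\beta_k$ interchanges, in each row, the number of free $k$'s with the number of free $(k+1)$'s. On tableaux with entries in $[N]$, promotion deletes the $1$'s, rectifies, subtracts $1$, and fills the vacated cells with $N$. It equals $\beta_{N-1}\cdots\beta_1$.

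**(F6) Dual equivalence** [H, Section 2]. Let $U$ be a standard tableau of straight shape with $m$ cells. Let $x$ be a concatenation of blocks of length $m$, each having the shape of $U$ as its RSK shape. Form $x^U$ by replacing each block $u$ with the word whose RSK pair is $(P(u),U)$. Then $\operatorname{sh}x^U=\operatorname{sh}x$, and $Q(x^U)$ depends only on $Q(x)$ and $U$.

Indeed, the replacement is a sequence of Knuth moves whose positions can be chosen from $Q(x)$ and $U$ alone. Each such move acts on the recording tableau as an elementary dual equivalence.

## 3. Proof of Theorem 1

Let $w=\operatorname{word}S$, so that $\operatorname{Rect}S^{(k)}=Q(w^k)$. Extend $w$ periodically by $w_{x+m}=w_x$. Put
$$N_i(t)=\#\{1\le x\le t:w_x=i\},\qquad g_i=N_i-N_{i+1},\qquad \lambda(s,t)=\operatorname{sh}(w_{s+1}\cdots w_t).$$
The hypothesis on row sizes says that $g_i(t+m)\le g_i(t)$. Equality holds if all rows have the same size.

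**Lemma 3.** *For $0\le j\le b$ and $0\le s\le t$,*
$$\sum_{p=1}^j\lambda_p(s,t)=\sum_{p=1}^j\big(N_{b+1-p}(t)-N_p(s)\big)+M_j(s,t),\tag{2}$$
*where*
$$M_j(s,t)=\max_\tau\ \sum_{p=1}^{j}\sum_{q=1}^{b-j}g_{j-p+q}(\tau_{pq}).$$
*Here $\tau$ ranges over the $j\times(b-j)$ arrays of integers in $[s,t]$ with weakly increasing rows and columns.*

*Proof.* A *path* is a weakly increasing function $h:\{s+1,\dots,t\}\to[b]$. It *covers* the positions $x$ with $h(x)=w_x$. By (F2), the left side of (2) is the largest number of positions that $j$ paths can cover.

We may assume that $h_1>\dots>h_j$ everywhere. To see this, first sort the values at each $x$, so that $h_1\ge\dots\ge h_j$. Then put
$$h'_1=h_1,\qquad h'_p=\min(h_p,\ h'_{p-1}-1),\qquad h''_p=\max(h'_p,\ j+1-p).$$
These operations preserve monotonicity in $x$, and $h''_1>\dots>h''_j$ are paths. No value $y=h_p(x)$ is lost. Indeed, the first index $q\le p$ with $h'_q(x)\le y$ has $h'_q(x)=y$. If $y\ge j+1-q$, then $h''_q(x)=y$. Otherwise $h''_q(x),\dots,h''_j(x)$ are $j+1-q,\dots,1$, and these include $y$.

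In a strictly ordered family, $h_p$ takes values in $[j+1-p,\ b+1-p]$. Record its jump times by writing
$$h_p=j-p+q\ \text{ on }(\tau_{p,q-1},\tau_{pq}],\qquad s=\tau_{p0}\le\tau_{p1}\le\dots\le\tau_{p,b-j+1}=t.$$
The condition $h_p>h_{p+1}$ is equivalent to $\tau_{pq}\le\tau_{p+1,q}$ for all $q$. The paths cover disjoint sets, and the number of positions covered by $h_p$ is
$$\sum_{q=1}^{b-j+1}\big(N_{j-p+q}(\tau_{pq})-N_{j-p+q}(\tau_{p,q-1})\big)=N_{b+1-p}(t)-N_{j+1-p}(s)+\sum_{q=1}^{b-j}g_{j-p+q}(\tau_{pq}).$$
Summing over $p$ gives (2). ∎

The key step is to give each antidiagonal of the array its own period.

**Lemma 4.** *If $t\ge s+L$, then $M_j(s,t)=M_j(s,s+L)$. If moreover all rows have size $r$, then*
$$\lambda_j(s,t)=N_{b+1-j}(t)-N_j(s)+\sigma_{b-j}-\sigma_{j-1}\qquad(1\le j\le b).\tag{3}$$

*Proof.* The cell $(p,q)$ lies on antidiagonal $d=p+q-1\le b-1$. Assign to it the period $I_d=(s+(d-1)m,\ s+dm]$.

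Given an array $\tau$, move each entry that lies to the right of its period into that period, by subtracting a multiple of $m$. No term $g_{j-p+q}(\tau_{pq})$ decreases. The new entries satisfy
$$\min(\tau_{pq},\ s+(d-1)m)\ \le\ \tau'_{pq}\ \le\ \min(\tau_{pq},\ s+dm).$$
So rows and columns still weakly increase, and all entries lie in $[s,s+L]$. This proves the first claim.

Now let all rows have size $r$, so that each $g_i$ has period $m$. A longest increasing subsequence of $\rho_i\rho_{i+1}$ takes the entries $\le x$ of $\rho_i$ and the entries $>x$ of $\rho_{i+1}$, for some $x\in[0,m]$. This subsequence has length $r+g_i(x)$, so $\max g_i=c_i$.

Choose each $\tau_{pq}\in I_{p+q-1}$ to maximize $g_{j-p+q}$. This array is automatically increasing, and it maximizes all terms at once. Therefore
$$M_j(s,t)=\sum_{p=1}^j(\sigma_{b-p}-\sigma_{j-p})=\sum_{p=1}^j(\sigma_{b-p}-\sigma_{p-1}).$$
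Subtracting (2) for $j-1$ from (2) for $j$ gives (3). ∎

*Proof of Theorem 1.* By (2) and Lemma 4, the difference $\lambda_j(0,t)-N_{b+1-j}(t)$ is constant for $t\ge L$. So for $x>L$, the cell $\lambda(0,x)/\lambda(0,x-1)$ lies in row $w_x$ from the bottom. This is the cell of $x$ in $Q(w^k)$, which proves (a). Part (b) is (3) with $s=0$ and $t=km$. ∎

## 4. Constructing the fixed tableaux

Adopt the notation of Theorem 2. The hypothesis $a\ge2b-1$ says that $L+m\le n-L$. The map $S\mapsto w=\operatorname{word}S$ identifies $\mathcal S$ with the words that contain each letter of $[b]$ exactly $r$ times. It turns promotion into the rotation $w\mapsto w'=w_2\cdots w_mw_1$.

For $L\le t\le n-L$, formula (3) gives
$$\lambda_j(0,t)+\lambda_{b+1-j}(t,n)=N_j(n)=ar.$$
By (F3), the entries $\le t$ of $\operatorname{Rect}S^{(a)}$ and the entries $>t$ of $\operatorname{Rect}^*S^{(a)}$ therefore fit together into a standard tableau of shape $\square$. Comparing consecutive values of $t$ shows that this tableau does not depend on $t$. Call it $R(w)$.

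Its first $L$ entries form $\operatorname{Rect}S^{(b-1)}$, and its last $L$ entries form $\operatorname{Rect}^*S^{(b-1)}$. By Theorem 1(a), the remaining entries lie in the same rows as in $S^{(a)}$. Hence $R(w)=R_a(S)$. The rows of $L+1,\dots,L+m$ spell $w$, so $R$ is injective.

By (F3), $R(w)$ is the unique $T\in\mathrm{SYT}(\square)$ such that
$$T_{\le n-L}=Q(w^{a-b+1})=\operatorname{Rect}(T_{>L}).\tag{4}$$

**Lemma 5.** $\partial R(w)=R(w')$.

*Proof.* Put $T=R(w)$ and $T'=R(w')$. By (1) and (4),
$$(\partial T)_{\le L}=Q(w_2\cdots w_{L+1})=T'_{\le L}.$$
Likewise $(\partial^{-1}T')_{>L+1}=T_{>L+1}$. Indeed, both lie in the southeast corner, and by (F4) and (4) both rectify to $Q(w_{L+2}\cdots w_n)$.

Write $\partial=\beta_{n-1}\cdots\beta_1$, and compare
$$X=\beta_L\cdots\beta_1T,\qquad Y=\beta_{L+1}\cdots\beta_{n-1}T'.$$
Since $\beta_k$ moves only $k$ and $k+1$,
$$X_{\le L}=(\partial T)_{\le L}=T'_{\le L}=Y_{\le L},$$
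$$X_{>L+1}=T_{>L+1}=(\partial^{-1}T')_{>L+1}=Y_{>L+1}.$$
Only one cell is left for $L+1$. So $X=Y$, which says that $\partial T=T'$. ∎

Rotating $w$ a total of $m$ times returns $w$, so $R(w)\in\mathcal F$. Only the surjectivity of $R$ remains.

## 5. There are no other fixed tableaux

We introduce moves on $\mathcal F$ that preserve the image of $R$, and show that they connect $\mathcal F$.

Let $T\in\mathrm{SYT}(\square)$. Take any word $v$ with $Q(v)=T$, and cut it into blocks $v^{[1]},\dots,v^{[a]}$ of length $m$. Then
$$T\in\mathcal F\iff Q(v^{[1]}\cdots v^{[a-1]})=Q(v^{[2]}\cdots v^{[a]}).\tag{5}$$
To see this, note that by (1) the right side says that $T$ and $\partial^mT$ agree on the entries $\le n-m$. By (F1), it also implies that **every block has recording tableau $T_{\le m}$**. In that case (F4) and (F3) give
$$(\partial^mT)_{>n-m}=\operatorname{Rect}^*(T_{\le m})=T_{>n-m},$$
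so the remaining entries agree too.

For $T\in\mathcal F$ and a standard tableau $U$ of the same shape as $T_{\le m}$, define $T^U=Q(v^U)$. By (F6), this is a well-defined element of $\mathrm{SYT}(\square)$. Conditions (4) and (5) equate recording tableaux of words made of whole blocks, and by (F6) such equalities survive the operation $x\mapsto x^U$. Hence
$$T^U\in\mathcal F,\qquad R(w)^U=R(w^U).$$

Call two elements of $\mathcal F$ *equivalent* if they are connected by moves $T\mapsto\partial T$ and $T\mapsto T^U$. Each move can be undone by moves of the same kind, and each preserves the image of $R$. So that image is a nonempty union of equivalence classes.

Call $T$ *flat* if $1,\dots,m$ all lie in its first row.

**Lemma 6.** *Every equivalence class contains a flat tableau.*

*Proof.* For $k=1,\dots,b$, we find a tableau $T$ in the class and a word $x$ over $[b]$, made of $b+1-k$ blocks of length $m$, such that:

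* $Q(x)=T_{\le|x|}$;
* in the insertion tableau of each block, every letter below the first row exceeds $k$.

For $k=b$ there are no letters below the first row, so $T$ is flat.

For $k=1$, take any $T$ in the class, and let $x$ consist of the first $b$ blocks of $\operatorname{word}T$.

Suppose we have $T$ and $x$ for some $k<b$. The insertion tableaux of the blocks have a common shape. Their row reading words therefore have a common recording tableau $U$, since inserting each row simply pushes the earlier rows down. Replace $T$ and $x$ by $T^U$ and $x^U$.

Now the $i$-th block is a reading word $y_iz_i$, where $z_i$ is the first row and $y_i$ lists the lower rows. The words $y_i$ have a common length $d$, and all their letters exceed $k$. By (1), the first condition holds for $\partial^dT$ and the word
$$(z_1y_2)(z_2y_3)\cdots(z_{b-k}\,y_{b+1-k}).$$
When $y_{i+1}$ is inserted into the row $z_i$, a letter leaves the first row only when it is bumped by a strictly smaller letter of $y_{i+1}$. It therefore exceeds $k+1$. This is the second condition for $k+1$. ∎

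**Lemma 7.** *$\mathcal F$ contains at most one flat tableau.*

*Proof.* Let $T\in\mathcal F$ be flat. Every block of $\operatorname{word}T$ has a one-row recording tableau, so it is weakly increasing. Thus $T$ is the standardization of a semistandard tableau $\overline T$ containing $m$ copies of each of $1,\dots,a$. Slides commute with standardization, so $\overline T$ is fixed by promotion, which is $\beta_{a-1}\cdots\beta_1$.

Let $\mu^k$ be the shape formed by the entries $\le k$ of $\overline T$. The involution $\beta_k$ can change only $\mu^k$. Hence $\beta_1$ fixes $\overline T$, then so does $\beta_2$, and so on. Equating the numbers of free $k$'s and free $(k+1)$'s in row $i$ gives
$$2\mu^k_i=\max(\mu^{k-1}_i,\ \mu^{k+1}_{i+1})+\min(\mu^{k+1}_i,\ \mu^{k-1}_{i-1})\tag{6}$$
for $0<k<a$ and $1\le i\le b$ (compare [KB]). The boundary values are $\mu^0_i=\mu^k_{b+1}=0$ and $\mu^a_i=\mu^k_0=ar$.

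We finish with a maximum principle. Suppose that $\nu$ is another solution with these boundary values, and that $\delta=\max_{k,i}(\mu^k_i-\nu^k_i)>0$. Among the positions attaining $\delta$, choose $(k,i)$ with $k-2i$ largest. It is not a boundary position.

At this position, subtract (6) for $\nu$ from (6) for $\mu$. The difference of the maxima is at most $\delta$. The difference of the minima is less than $\delta$, because both $(k+1,i)$ and $(k-1,i-1)$ have a larger value of $k-2i$. Thus $2\delta<2\delta$, a contradiction. So $\mu\le\nu$, and by symmetry $\mu=\nu$. ∎

By Lemmas 6 and 7, $\mathcal F$ is a single equivalence class, so it equals the image of $R$. Together with Section 4, this proves Theorem 2. ∎

## References

[A] C. Ahlbach, *Tableau stabilization and rectangular tableaux fixed by promotion powers*, arXiv:1907.00105.

[ADOW] C. Ahlbach, J. David, S. Oh and C. Wu, *Tableau stabilization and lattice paths*, arXiv:2009.02644.

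[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[FK] B. Fontaine and J. Kamnitzer, *Cyclic sieving, rotation, and geometric representation theory*, arXiv:1212.1314.

[Ga] E. R. Gansner, *On the equality of two plane partition correspondences*, Discrete Math. 30 (1980).

[Gr] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[H] M. Haiman, *Dual equivalence with applications, including a conjecture of Proctor*, Discrete Math. 99 (1992).

[KB] A. N. Kirillov and A. D. Berenstein, *Groups generated by involutions, Gelfand–Tsetlin patterns, and combinatorics of Young tableaux*, Algebra i Analiz 7 (1995).

[LS] A. Lascoux and M.-P. Schützenberger, *Le monoïde plaxique*, in Noncommutative Structures in Algebra and Geometric Combinatorics, CNR, Rome, 1981.

[NY] M. Noumi and Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004).

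[P] K. Purbhoo, *Wronskians, cyclic group actions, and ribbon tableaux*, Trans. Amer. Math. Soc. 365 (2013).

[PR] K. Purbhoo and D. Rhee, *Minimal orbits of promotion*, Electron. J. Combin. 24 (2017), P1.41.

[R] B. Rhoades, *Cyclic sieving, promotion, and representation theory*, J. Combin. Theory Ser. A 117 (2010).
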